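\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\EYD}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ess}{\mathscr{E}\!ss}
\newcommand{\esse}{\mathfrak{e}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\pmb{e}}
\renewcommand{\bar}{\overline}

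\begin{document}

\title[Multiplicities beyond the vexillary case]{The multiplicity of a Schubert singularity\\ beyond the vexillary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert-Samuel multiplicity of a point on a Schubert variety is bounded by a number of excited diagrams. We show that when this bound is attained, the tangent cone is reduced and Cohen-Macaulay, with an explicit Hilbert series. For all semisimple groups and all complex symmetrizable Kac-Moody groups, we determine exactly the points at which every Schubert variety attains the bound. In classical types we then compute the multiplicity for every pair of (signed) permutations which avoids one configuration, called a pinwheel. This contains the theorem of Anderson, Ikeda, Jeon, and Kawago on vexillary Schubert varieties, and holds in every characteristic. The formulas also apply to singularities which are not cones.
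\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_w$ be a Schubert variety of codimension $\ell(w)$ in a flag variety $G/B$, and let $p_v$ be one of its torus-fixed points, so that $w\leq v$ in Bruhat order. The first numerical measure of the singularity at $p_v$ is its Hilbert-Samuel multiplicity, and we are concerned with the following problem:
\begin{quotation}
{\it Describe a set of combinatorial objects counted by $\mult_{p_v}\Omega_w$.}
\end{quotation}

For (co)minuscule Grassmannians there is a recursion of Lakshmibai and Weyman \cite{LW}. In classical type there are also counting rules, using lattice paths \cite{Kra} or the set $\EYD_\mu(\lambda)$ of {\it excited Young diagrams} \cite{IN,Kre}. Li and Yong solved the problem for vexillary $w$ in type A \cite{LY}. Anderson, Ikeda, Jeon, and Kawago proved that $\mult_{p_v}\Omega_w=\#\EYD_\mu(\lambda)$ for vexillary $w$ in all classical types, in characteristic different from $2$ \cite{AIJK}. Another line of work computes the multiplicity when the local equations are homogeneous, as happens when $v$ is a cominuscule element \cite{LY,WY}; Graham and Kreiman extended this to what they call cominuscule points \cite{GK17}. In all these cases the singularity is the vertex of a cone, up to a smooth factor.

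Our goal is to extend the excited diagram formula to non-vexillary $w$, to all types, and to singularities which are not cones. Fix a reduced word $Q$ for $v$. An {\it excited diagram} of $w$ in $Q$ is a set of positions whose letters form a reduced word for $w$, and $\EYD_Q(w)$ is the set of these. For the cominuscule Grassmannians of types A, C, and D, this is $\EYD_\mu(\lambda)$ \cite{IN}.

We say $v$ is {\it abelian} if none of its inversions is the sum of two others. In simply laced types this means that $v$ is fully commutative. For classical $G$, draw $v$ as a matrix of dots and mark the essential boxes of $w$ in the same grid. A {\it pinwheel} is a dot which has dots to its northeast and southwest, and essential boxes to its northwest and southeast:
\[
\begin{array}{ccc} \star & & \bullet \\ & \bullet & \\ \bullet & & \star \end{array}
\]
There are no pinwheels if $w$ is vexillary, and none if $v$ avoids $321$. Precise definitions are in \S\ref{s.comb}.

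\begin{thm*}
Let $G$ be a semisimple group over any algebraically closed field, or a symmetrizable Kac-Moody group over $\mathbb{C}$. Let $Q$ be a reduced word for $v$.
\begin{enumerate}
\item For all $w\leq v$ we have $\mult_{p_v}\Omega_w\leq\#\EYD_Q(w)$. If equality holds, the tangent cone is reduced and Cohen-Macaulay, and its $h$-polynomial is a generating function of $\EYD_Q(w)$.
\item Equality holds for every $w\leq v$ if and only if $v$ is abelian.
\item If $G$ is classical and $(w,v)$ has no pinwheel, there is an explicit pair $\hat w\leq \hat v$ in a classical Weyl group, with $\hat v$ abelian, which has the same singularity. So for any reduced word $\hat Q$ of $\hat v$,
\[
\mult_{p_v}\Omega_w=\#\EYD_{\hat Q}(\hat w).
\]
\end{enumerate}
\end{thm*}

\noindent
In type A we also allow pinwheels which satisfy a numerical bound (Theorem~\ref{MainTh}(4)).

For instance, in type $D_4$, with $s_2$ at the branch node, $v=s_2s_1s_3s_4s_2$ is abelian. The local equation of $\Omega_{s_2}$ at $p_v$ is $x_1x_5=x_2x_3x_4$, and there are two excited diagrams. The tangent cone $x_1x_5=0$ is reducible, so none of the results recalled above applies to this point.

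Part (3) replaces the vexillary hypothesis of \cite{AIJK} by a local one. For vexillary $w$ it extends their formula to characteristic $2$, and it gives the Hilbert series they ask for in types B, C, and D. (Away from characteristic $2$, that series can also be obtained from their isomorphism and \cite{GK15}.) We do not obtain a formula for all pairs $(w,v)$, and in fact there are pairs for which no reduced word attains the bound (Remark~\ref{r.fail}).

The starting point is Knutson's degeneration of a Kazhdan-Lusztig variety to a subword complex \cite{Kn08,Kn09}, from which the inequality in (1) follows at once. That degeneration need not preserve multiplicities. Following the Frobenius splitting method of \cite{Kn09}, we reduce the question to the equations of Schubert divisors, and read off their lowest terms from $Q$. For (3) we embed $G$ in a Grassmannian of $V\oplus V$ by taking graphs. This is a form of the direct sum embedding of \cite{AIJK}, and was applied to vexillary loci in type A by Pawlowski \cite{P} and Singh \cite{Si}.

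\section{Notation and Definitions}\label{s.notation}

The group $G$ is either semisimple over an algebraically closed field $\KK$, or symmetrizable Kac-Moody over $\KK=\mathbb{C}$, with linearly independent simple roots. When using the fundamental weights $\varpi_s$ we take $G$ simply connected. Let $B$ and $B_-$ be opposite Borel subgroups with common torus $T$ and Weyl group $W$. We write $\Omega_w=\bar{B_-\cdot p_w}$ and $X_v^\circ=B\cdot p_v$.

For $w\leq v$, the {\it Kazhdan-Lusztig variety} $\Omega_w\cap X_v^\circ$ is irreducible of dimension $\ell(v)-\ell(w)$ \cite{Ri,Ku}. For semisimple $G$, its product with an affine space is a neighborhood of $p_v$ in $\Omega_w$ \cite[Lemma A.4]{KL}. In the Kac-Moody case, where $\Omega_w$ is infinite-dimensional, local invariants of $\Omega_w$ at $p_v$ are by definition those of $\Omega_w\cap X_v^\circ$. This variety does not change when $W$ is embedded as a standard parabolic subgroup of a larger Weyl group.

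The {\it $h$-polynomial} of a local ring $(R,\mm)$ of dimension $d$ is defined by
\[
\sum_{n\geq 0}\dim(\mm^n/\mm^{n+1})\,t^n=\frac{h(t)}{(1-t)^d},
\]
and the multiplicity is $h(1)$. Two singularities are {\it equivalent} if they become isomorphic after multiplying by smooth varieties. Equivalence preserves $h$, as well as the reducedness and the Cohen-Macaulay property of the tangent cone.

\subsection*{Coordinates}
Let $Q=(\sigma_1,\ldots,\sigma_\ell)$ be a reduced word for $v$, and let $\alpha_j$ be the simple root of $\sigma_j$. The {\it inversions} of $v$ are the positive roots $\beta_j=\sigma_1\cdots\sigma_{j-1}\alpha_j$. For a simple reflection $s$, let $y_s(x)$ be the image of $\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$ under the corresponding map $SL_2\to G$. Put
\[
g(x)=y_{\sigma_1}(x_1)\cdots y_{\sigma_\ell}(x_\ell).
\]
Then $x\mapsto g(x)B$ is an isomorphism $\mathbb{A}^\ell\to X_v^\circ$ sending $0$ to $p_v$. We write $I_w\subset\KK[x]$ for the prime ideal of $\Omega_w\cap X_v^\circ$. It has height $\ell(w)$. Being $T$-stable, it is homogeneous when $x_j$ is given the weight $\mathrm{ht}(\beta_j)$. The word {\it degree} will refer to the ordinary degree, and {\it lex} to the lexicographic order with $x_1>\cdots>x_\ell$.

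\subsection*{Excited diagrams}
For $P\subseteq[\ell]=\{1,\ldots,\ell\}$, let $\delta(P)$ be the Demazure product of the letters at the positions $P$. Then $P$ contains an excited diagram of $w$ if and only if $\delta(P)\geq w$ \cite{KM}. Write $(x_D)=(x_j\,|\,j\in D)$, and set
\[
J_w=\bigcap_{D\in\EYD_Q(w)}(x_D).
\]
Knutson and Miller \cite{KM} proved that $\KK[x]/J_w$ is Cohen-Macaulay, with $h$-polynomial $\sum_{\delta(P)=w}(t-1)^{|P|-\ell(w)}$.

A position $j\notin D$ is {\it absorbable} for $D$ if $\sigma_j$ is a right descent of the product of the letters of $D$ preceding $j$. Let $\mathrm{ab}(D)$ be the number of these. Each $P$ with $\delta(P)=w$ consists of an excited diagram $D$, formed by the positions where the Demazure product grows, and an arbitrary set of positions absorbable for $D$. So this $h$-polynomial equals
\begin{equation}\label{e.h}
\sum_{D\in\EYD_Q(w)}t^{\mathrm{ab}(D)}.
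\end{equation}

\subsection*{Classical types}
Let $V$ have basis $\e_1,\ldots,\e_N$, and put $\bar\imath=N+1-i$. In types B, C, and D, it carries the standard symplectic or quadratic form pairing $\e_i$ with $\e_{\bar\imath}$, and we regard $W$ as a subgroup of $S_N$ commuting with $i\mapsto\bar\imath$. The group $B$ is upper-triangular, and $B_-$ fixes the spaces $F^q=\mathrm{span}\{\e_{q+1},\ldots,\e_N\}$.

The {\it dots} of $v$ are the positions $(v(j),j)$ in the $N\times N$ grid. A {\it box} $\esse=(q,p)$ is identified with its southeast corner. Thus a position $(i,j)$ is north of $\esse$ if $i\leq q$ and south of it otherwise, and it is west of $\esse$ if $j\leq p$ and east of it otherwise. Let $k_v(\esse)$ be the number of dots of $v$ southwest of $\esse$. It equals $\dim(E_p\cap F^q)$ for every flag $E_\bullet$ in $B_-\cdot p_v$, where $\dim E_p=p$.

Let $\Ess(w)$ be Fulton's essential set of $w$, considered in $S_N$. We have $u\geq w$ in $S_N$ if and only if $k_u(\esse)\geq k_w(\esse)$ for all $\esse\in\Ess(w)$ \cite{F}. In types B, C, and D, the dots and the essential set are invariant under the half-turn of the grid; we call its effect the {\it mirror image}. If $w$ is vexillary, then it is vexillary in $S_N$ \cite{AF}, so no essential box is strictly northwest of another.

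\section{Abelian elements and pinwheels}\label{s.comb}

\subsection{Abelian elements}
If the letter $\sigma_k$ occurs again after position $k$, let $k^+$ be its next occurrence. With $\epsilon_1,\ldots,\epsilon_\ell$ the standard basis of $\ZZ^\ell$, define
\[
\gamma_k=-\epsilon_k-\epsilon_{k^+}+\sum_{k<j<k^+}a_{jk}\,\epsilon_j,\qquad a_{jk}=-\langle\alpha_k,\alpha_j^\vee\rangle\geq 0 .
\]
The first nonzero entry of $\gamma_k$ is $-1$, in position $k$, so these vectors are linearly independent. We write $|m|$ for the sum of the entries of $m\in\ZZ^\ell$. The vectors $\gamma_k$ are familiar from Lusztig's tight monomial cone (see \cite{FFR}), and the paths below are modelled on the trails of Berenstein and Zelevinsky \cite{BZ}.

Let $\varpi$ be a weight. A {\it path} for $\varpi$ is a sequence of weights $\nu_0,\ldots,\nu_\ell$ such that $\nu_0=\nu_\ell=\varpi$, each $\varpi-\nu_j$ is a sum of simple roots (possibly empty), and $\nu_{j-1}-\nu_j\in\ZZ\alpha_j$. Its {\it exponent} $m\in\ZZ^\ell$ is defined by
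\begin{equation}\label{e.path}
\nu_{j-1}=\sigma_j\nu_j+m_j\alpha_j .
\end{equation}
Note that \eqref{e.path} implies $\nu_0=v\nu_\ell+\sum m_j\beta_j$.

\begin{lemma}\label{l.paths}
Paths for $\varpi$ are in bijection with tuples $(c_k)$ of nonnegative integers, indexed by the positions $k$ for which $k^+$ exists. The exponent of a path is $\sum_j\langle\varpi,\alpha_j^\vee\rangle\epsilon_j+\sum_k c_k\gamma_k$.
\end{lemma}

\begin{proof}
The coefficient of a simple root in $\varpi-\nu_j$ can change only at the occurrences of its letter. So it vanishes before the first occurrence and from the last one on, and the coefficient of $\alpha_k$ has an arbitrary constant value $c_k\geq0$ for $k\leq j<k^+$. Let $c'$ and $c''$ be the coefficients of $\alpha_j$ in $\varpi-\nu_{j-1}$ and $\varpi-\nu_j$. Then
\[
m_j=\langle\nu_j,\alpha_j^\vee\rangle+c''-c'=\langle\varpi,\alpha_j^\vee\rangle-c'-c''+\sum_{k<j<k^+}a_{jk}c_k ,
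\]
as claimed.
\end{proof}

\begin{lemma}\label{l.abelian}
The element $v$ is abelian if and only if $|\gamma_k|\geq0$ for all $k$.
\end{lemma}

\begin{proof}
Since $\gamma_k$ is the exponent of a path for $0$, we have $\beta_k+\beta_{k^+}=\sum a_{jk}\beta_j$. If $|\gamma_k|<0$, the right side is a single inversion, and $v$ is not abelian.

Conversely, suppose $\beta_a+\beta_b=\beta_c$ with $a<b$. The order of the inversions is convex, so $a<c<b$. Put $m=\epsilon_c-\epsilon_a-\epsilon_b$ and $\nu_\ell=0$, and define $\nu_j$ by \eqref{e.path}. Then $\nu_0=0$. Solving \eqref{e.path} from the two ends gives
\[
\nu_j=-\sigma_j\cdots\sigma_{a+1}\alpha_a\quad(a\leq j<c),\qquad \nu_j=-\sigma_{j+1}\cdots\sigma_{b-1}\alpha_b\quad(c\leq j<b),
\]
and $\nu_j=0$ otherwise. The displayed weights are negative roots, because $Q$ is reduced. So this is a path for $0$, and $-1=|m|=\sum c_k|\gamma_k|$ with all $c_k\geq0$.
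\end{proof}

For a symmetric Cartan matrix, $|\gamma_k|<0$ says that commutations bring $\sigma_k$ and $\sigma_{k^+}$ into a braid of length three. So in that case the abelian elements are the fully commutative ones; compare \cite{FS}.

\subsection{Pinwheels}
Let $G$ be classical, and let $\BB$ be a set of boxes, closed under mirror images in types B, C, and D. Unless we say otherwise, $\BB=\Ess(w)$. A position is {\it SE-free} if no box of $\BB$ lies to its southeast, {\it NW-free} if none lies to its northwest, and {\it flanked} if it is neither.

A {\it pinwheel} is a flanked dot of $v$, its {\it center}, together with a dot to its northeast and a dot to its southwest. In type D, we also require that no two of these three dots are mirror images.

In type A, we call a pinwheel with center $d$ {\it heavy} if there is an essential box $\esse$ southeast of $d$ for which
\begin{equation}\label{e.heavy}
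a\geq1,\qquad b\geq 1,\qquad a+b\geq k_v(\esse)-k_w(\esse)+2,
\end{equation}
where $a$ counts the dots northeast of both $d$ and $\esse$, and $b$ counts those southwest of both.

\subsection{Splitting dots}
Assume the type is A, C, or D. Let $S$ be a set of SE-free dots of $v$, and $S'$ a disjoint set of NW-free dots; in types C and D we require $S'$ to be the mirror image of $S$. Enlarge the grid by $|S|$ rows on the south and columns on the east, and by $|S'|$ rows on the north and columns on the west. Extending $w$ by the identity gives an element $\hat w$ of a larger Weyl group of the same type.

To form $\hat v$, replace each dot of $S$ by two dots: an {\it east} dot in the same row and a new eastern column, and a {\it south} dot in the same column and a new southern row. In the same way, replace each dot of $S'$ by a {\it west} dot and a {\it north} dot. Arrange each of these four families to run from northwest to southeast. We say that $(\hat w,\hat v)$ is a {\it splitting} of $(w,v)$, and that it is {\it complete} if only the flanked dots are left unsplit. Complete splittings always exist, since no dot is its own mirror image.

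\begin{lemma}\label{l.split}
If there is no pinwheel and the splitting is complete, then $\hat v$ is abelian.
\end{lemma}

\begin{proof}
Let $\chi_i$ be the weight of $\e_i$. In types A, C, and D, a positive root which is a sum of two positive roots is decomposed as $(\chi_a-\chi_b)+(\chi_b-\chi_c)$ with $a<b<c$; in type D, no two of these indices are mirror images. So if $\hat v$ is not abelian, it has three dots running from southwest to northeast, no two of which are mirror images in type D. Let $d$ be the middle one.

No dot is northeast of an east or north dot, and none is southwest of a south or west dot. So $d$ is a flanked dot of $v$. Suppose the dot northeast of $d$ is the east dot of $d'\in S$. Then $d'$ is north of $d$. It is not northwest of $d$, because a box southeast of $d$ would then be southeast of $d'$. So $d'$ is northeast of $d$. The same reasoning applies to north, south, and west dots, so our three dots descend from three dots of $v$ running from southwest to northeast. If two of the latter were mirror images, their descendants would be too. We have found a pinwheel.
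\end{proof}

In type B, the pair $(\hat w,\hat v)$ is a complete splitting of an auxiliary pair of type A or D, described in \S\ref{ss.B}.

\section{The multiplicity formula}

We say $Q$ is {\it exact} for $w$ if $\mult_{p_v}\Omega_w=\#\EYD_Q(w)$.

\begin{theorem}\label{MainTh}
Let $Q$ be a reduced word for $v$.
\begin{enumerate}
\item For all $w\leq v$ we have $\mult_{p_v}\Omega_w\leq\#\EYD_Q(w)$. If $Q$ is exact for $w$, then the tangent cone of $\Omega_w$ at $p_v$ is reduced and Cohen-Macaulay, and its $h$-polynomial is \eqref{e.h}.
\item The word $Q$ is exact for all $w\leq v$ if and only if $v$ is abelian.
\item Suppose $G$ is classical, $w\leq v$, and $(w,v)$ has no pinwheel. Let $(\hat w,\hat v)$ be a complete splitting. Then $(\Omega_w,p_v)$ is equivalent to $(\Omega_{\hat w},p_{\hat v})$, and $\hat v$ is abelian. So every reduced word for $\hat v$ is exact for $\hat w$.
\item Suppose the type is A, $w\leq v$, and $(w,v)$ has no heavy pinwheel. Let $(\hat w,\hat v)$ be the splitting in which $S$ is empty and $S'$ consists of all NW-free dots. Then $(\Omega_w,p_v)$ is equivalent to $(\Omega_{\hat w},p_{\hat v})$, and the column word of $\hat v$ is exact for $\hat w$.
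\end{enumerate}
\end{theorem}

Here the {\it column word} of $v\in S_N$ is the concatenation, for $j=1,\ldots,N$, of the words $(s_{j+n_j-1},\ldots,s_{j+1},s_j)$, where $n_j=\#\{i>j\,|\,v(i)<v(j)\}$.

The numbers $\#\EYD_Q(w)$ do not depend on $\KK$. So for vexillary $w$, the number given by (3) agrees with the number $\#\EYD_\mu(\lambda)$ of \cite{AIJK}, and computes the multiplicity in characteristic $2$ as well.

\begin{example}[Kac-Moody types]
If no entry of the Cartan matrix equals $-1$, then every $v$ is abelian by Lemma~\ref{l.abelian}. For these groups the theorem gives the multiplicity and Hilbert series of every $\Omega_w$ at every point. In rank two, for $w\neq\mathrm{id}$,
\[
\mult_{p_v}\Omega_w=\binom{\lfloor(\ell(v)+\ell(w)-\varepsilon)/2\rfloor}{\ell(w)},
\]
when $W$ is infinite, where $\varepsilon$ is $0$ if $v$ and $w$ begin with the same letter and $1$ otherwise.
\end{example}

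\begin{example}[Type A]
The permutation $w=1\,3\,2\,5\,4\,6\,7=s_2s_4$ is not vexillary, and has essential boxes $(2,2)$ and $(4,4)$. The permutation $v=7\,6\,2\,5\,4\,3\,1$ is not abelian, but none of its dots is flanked. The two letters of $\hat w$ occur $2$ and $3$ times in $\hat v$. So the multiplicity is $6$, and $h=(1+t)(1+t+t^2)$.

For $w=1\,3\,2\,4\,6\,5\,7$ and $v=7\,3\,2\,4\,6\,5\,1$, the only pinwheel has center $(4,4)$. At $\esse=(5,5)$ we have $a=b=1$ and $k_v(\esse)-k_w(\esse)=1$. It is not heavy, so (4) applies; the multiplicity is $4$.
\end{example}

The proof takes up the remaining sections. In \S\ref{s.initial} we show that $J_w$ is the initial ideal of $I_w$ for any term order with this property for divisors. In \S\ref{s.equality} we characterize exactness, and deduce (1) and (2). In \S\ref{s.locisom} we show that splitting does not change the singularity, which gives (3). Part (4) is proved in \S\ref{s.typeA}.

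\section{An initial ideal}\label{s.initial}

For a simple reflection $s$, let $\eta$ be a highest weight vector in the Weyl module of weight $\varpi_s$ (the integrable highest weight module in the Kac-Moody case). Let $\Delta_s\in\KK[x]$ be the coefficient of $\eta$ in $g(x)\eta$. If $g(x)\in B_-uB$, then $\Delta_s(x)\neq0$ exactly when $u\varpi_s=\varpi_s$. So the zero set of $\Delta_s$ is $\Omega_s\cap X_v^\circ$. Put $m_s=\sum_{\sigma_j=s}\epsilon_j$.

\begin{lemma}\label{l.divisor}
Every monomial of $\Delta_s$ has exponent $m_s+\sum c_k\gamma_k$ with all $c_k\geq0$. The monomial $x^{m_s}$ has coefficient $1$. If $\sigma_k=s$ and $k^+$ exists, then $x^{m_s+\gamma_k}$ has coefficient $-1$.
\end{lemma}

\begin{proof}
The coefficient of $x^m$ in the operator $y_{\sigma_j}(x)$ sends a vector of weight $\nu$ to one of weight $\sigma_j\nu+m\alpha_j$. So $\Delta_s$ is a sum over paths for $\varpi_s$, each contributing a multiple of the monomial given by its exponent. Lemma~\ref{l.paths} gives the first assertion, and shows that different paths have different exponents.

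The weight space just below $\eta$ is spanned by a vector $\eta'$ with $y_s(x)\eta=x\eta+\eta'$ and $y_s(x)\eta'=-\eta$. For $\sigma_j\neq s$, the operator $y_{\sigma_j}(x)$ fixes $\eta$. So the constant path contributes $x^{m_s}$. If $\sigma_k=s$ and $k<j<k^+$, then $\eta'$ is a highest weight vector of weight $a_{jk}$ for the $SL_2$ of $\sigma_j$, so its coefficient in $y_{\sigma_j}(x)\eta'$ is $x^{a_{jk}}$. Thus the path whose only nonzero parameter is $c_k=1$ contributes $-x^{m_s+\gamma_k}$.
\end{proof}

Call a term order {\it admissible} if $\ini(\Delta_s)=x^{m_s}$ for all $s$. Lex is admissible, since the first nonzero entry of a nonzero vector $\sum c_k\gamma_k$ with $c_k\geq 0$ is negative.

We use the following theorem of Knutson \cite{Kn09}, extended to arbitrary fields by Seccia \cite[Main Theorem 1 and the discussion after it]{Se}. {\it Suppose $\ini(f)=x_1\cdots x_\ell$ for some term order. Let $\mathcal{C}_f$ be the smallest set of ideals containing $(f)$ and closed under sums, intersections, and taking minimal primes. Then for $I,I'\in\mathcal{C}_f$, the ideal $\ini(I)$ is squarefree, $I$ is radical, and}
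\begin{equation}\label{e.sum}
\ini(I+I')=\ini(I)+\ini(I').
\end{equation}

For semisimple $G$ and a lexicographic order, the next proposition is due to Knutson \cite{Kn08,Kn09}.

\begin{proposition}\label{p.initial}
For every admissible order and every $w\leq v$, we have $\ini(I_w)=J_w$.
\end{proposition}

\begin{proof}
Take $f=\prod_s\Delta_s$, so $\ini(f)=x_1\cdots x_\ell$. The case $w=\mathrm{id}$ is trivial. For $s\leq v$, the ideal $(\Delta_s)$ has the squarefree initial ideal $J_s$, so it is radical and equals $I_s$. It is a minimal prime of $(f)$.

If $\ell(w)\geq2$, then $w$ covers two distinct elements $u$ and $u'$, and $I_w$ is a minimal prime of $I_u+I_{u'}$ by comparing heights. So $I_w\in\mathcal{C}_f$ for all $w\neq\mathrm{id}$. An initial ideal of a prime ideal is equidimensional \cite{KS}, so
\[
\ini(I_w)=\bigcap_{D\in\DD(w)}(x_D)
\]
for some family $\DD(w)$ of sets of size $\ell(w)$. For distinct $w$ and $w'$ of the same length, $I_w+I_{w'}$ has height greater than $\ell(w)$, so $\DD(w)$ and $\DD(w')$ are disjoint by \eqref{e.sum}.

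We prove $\DD(w)=\EYD_Q(w)$ by induction on $\ell$, and then on $\ell(w)$. Let $s=\sigma_1$ and $Q'=(\sigma_2,\ldots,\sigma_\ell)$. The polynomials $\Delta'$ attached to $Q'$ satisfy $\Delta_{s'}=\Delta'_{s'}$ for $s'\neq s$, and $\Delta_s-x_1\Delta_s'$ does not involve $x_1$. So our order is also admissible for $Q'$.

Suppose $sw>w$. Then $\Omega_w$ is stable under $y_s(x_1)$, so $I_w$ is generated by the corresponding ideal for $Q'$. No excited diagram of $w$ uses the first position. So the claim follows by induction on $\ell$.

Suppose $sw<w$ and $\ell(w)\geq2$. Take $u=sw$ and another element $u'$ covered by $w$. If $D\in\DD(w)$, then $(x_D)\supseteq \ini(I_u)+\ini(I_{u'})=J_u+J_{u'}$, so $D$ contains excited diagrams of both $u$ and $u'$. Hence $w'=\delta(D)$ lies above both. It follows that $\ell(w')=|D|$ and $D\in\EYD_Q(w')$. If $sw'>w'$, then $w'\neq w$ and $D\in\DD(w')$ by the previous case, contradicting disjointness. So $sw'<w'$, and the lifting property turns $sw<w'$ into $w\leq w'$. Thus $w'=w$. This proves $\DD(w)\subseteq\EYD_Q(w)$ for all $w$ of the given length.

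Conversely, let $D\in\EYD_Q(w)$. Then $(x_D)$ contains $J_u+J_{u'}=\ini(I_u+I_{u'})$. The radical ideal $I_u+I_{u'}$ is an intersection of ideals $I_{w''}$ with $\ell(w'')\geq\ell(w)$, so the prime $(x_D)$ contains one of the ideals $\ini(I_{w''})$. Comparing heights gives $\ell(w'')=\ell(w)$ and $D\in\DD(w'')\subseteq\EYD_Q(w'')$. So $w''=w$.
\end{proof}

\section{The case of equality}\label{s.equality}

Let $R=\KK[x]/I_w$, of dimension $d=\ell-\ell(w)$, and let $\mm\subset R$ be the ideal of the origin. A monomial is {\it standard} if it is not in $J_w$, that is, if its support misses some excited diagram. By Proposition~\ref{p.initial}, the standard monomials form a basis of $R$. Those of degree at least $n$ lie in $\mm^n$. So if $H(n)$ is the number of standard monomials of degree less than $n$, then
\begin{equation}\label{e.bound}
\dim R/\mm^n\leq H(n)=\#\EYD_Q(w)\,\frac{n^d}{d!}+O(n^{d-1}).
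\end{equation}
This is the inequality in Theorem~\ref{MainTh}(1). The next statement shows that any discrepancy in \eqref{e.bound} already affects the leading coefficient.

\begin{proposition}\label{p.exact}
The following are equivalent.
\begin{enumerate}[(a)]
\item The word $Q$ is exact for $w$.
\item For every $n$, the standard monomials of degree at least $n$ span $\mm^n$.
\item Each minimal generator $x^m$ of $J_w$ is the lex-leading monomial of an element of $I_w$ all of whose monomials have degree at least $|m|$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (b) holds, we get (c) by subtracting from $x^m$ its expansion in standard monomials. If (c) holds, the given elements form a Gr\"obner basis, and division by them never lowers the degree of a monomial; this gives (b). Also, (b) gives equality in \eqref{e.bound}, and so implies (a).

Suppose (b) fails for some $n$. Then $d\geq1$, and $\mm^n$ contains a nonzero combination $F$ of standard monomials of degree less than $n$. Let $M$ be its lex-leading monomial, and choose $D\in\EYD_Q(w)$ disjoint from the support of $M$. For $k\geq1$, consider the monomials $z$ in the $d$ variables outside $D$ such that
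\[
kn\leq\deg z<kn+k .
\]
There are at least $k^d/d!$ of them. Each product $F^kz$ lies in $\mm^{2kn}$. Its leading monomial $M^kz$ is standard, so it is also the leading monomial of its standard expansion. These leading monomials are distinct, and have degree less than $k(n-1)+kn+k=2kn$. Hence the elements $F^kz$ are linearly independent modulo the standard monomials of degree at least $2kn$, and
\[
\dim R/\mm^{2kn}\leq H(2kn)-k^d/d! .
\]
Letting $k$ grow, we find $\mult_{p_v}\Omega_w<\#\EYD_Q(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTh}(1)]
Suppose $Q$ is exact for $w$, and let $I_w^*$ be the ideal of the tangent cone. The lowest-degree forms of the elements in (c) lie in $I_w^*$, so the lex-initial ideal of $I_w^*$ contains $J_w$. By (b) these two ideals have the same Hilbert function, so they are equal. Since $\KK[x]/J_w$ is reduced and Cohen-Macaulay, with $h$-polynomial \eqref{e.h}, the same holds for $\KK[x]/I_w^*$.
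\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTh}(2)]
Suppose $v$ is abelian. Compare monomials first by the positive weights $2\,\mathrm{ht}(\beta_j)-1$ on the variables, and then by lex. For a polynomial which is homogeneous for the weights $\mathrm{ht}(\beta_j)$, this term order selects the lex-largest monomial among those of lowest degree. By Lemmas~\ref{l.abelian} and \ref{l.divisor}, it is admissible. So $\ini(I_w)=J_w$ for this order, by Proposition~\ref{p.initial}. Each element of the reduced Gr\"obner basis is homogeneous for the weights $\mathrm{ht}(\beta_j)$, so its leading monomial has lowest degree. Division by these elements never lowers degrees, and Proposition~\ref{p.exact}(b) holds for every $w\leq v$.

If $v$ is not abelian, choose $k$ with $|\gamma_k|<0$, and let $s=\sigma_k$. By Lemma~\ref{l.divisor}, the equation $\Delta_s$ contains a monomial of degree less than $|m_s|=\#\EYD_Q(s)$. So $Q$ is not exact for $s$.
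\end{proof}

Exactness can also be checked one defining condition at a time. This is a counterpart, for multiplicities, of the concatenation of Gr\"obner bases in \cite{Kn09}.

\begin{corollary}\label{c.join}
Suppose $w\leq v$ is the least upper bound of $u_1,\ldots,u_r$ in Bruhat order. If $Q$ is exact for each $u_i$, then it is exact for $w$.
\end{corollary}

\begin{proof}
We have $(x_P)\supseteq J_u$ if and only if $\delta(P)\geq u$. So the squarefree monomial ideals $J_w$ and $\sum J_{u_i}$ are equal. Since $I_{u_i}\subseteq I_w$, condition (c) passes from the $u_i$ to $w$.
\end{proof}

\begin{remark}\label{r.fail}
Suppose $G$ is simple and its highest root $\theta$ is a fundamental weight $\varpi_s$, as in type $D_4$. Let $v=s_\theta$, and let $x_j$ be the variable with $\beta_j=\theta$. The monomials $x^m$ of $\Delta_s$ satisfy $\sum m_i\beta_i=2\theta$, so the only possible one of degree at most two is $x_j^2$. It does occur, as one sees by restricting to the $SL_2$ of $\theta$. The tangent cone of $\Omega_s$ at $p_v$ is therefore not reduced, and no reduced word for $v$ is exact for $s$.
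\end{remark}

\section{A local isomorphism}\label{s.locisom}

\subsection{Types A, C, and D}
We say a set of boxes $\BB$ {\it defines} $w$ if $w$ is a minimal element of
\[
\{u\in W\,|\,k_u(\esse)\geq k_w(\esse)\text{ for all }\esse\in\BB\}.
\]
Equivalently, $\Omega_w$ is an irreducible component of the locus given by these rank conditions. The set $\Ess(w)$ defines $w$, since $u<w$ in $W$ implies $u<w$ in $S_N$. The property persists when the grid is enlarged, because the elements below $w$ do not change.

\begin{proposition}\label{p.split}
Suppose $\BB$ defines $w$, and let $(\hat w,\hat v)$ be any splitting of a pair $w\leq v$ with respect to $\BB$. Then $\hat w\leq\hat v$, and $(\Omega_w,p_v)$ is equivalent to $(\Omega_{\hat w},p_{\hat v})$.
\end{proposition}

\begin{proof}
Extending $w$ and $v$ by the identity does not change the Kazhdan-Lusztig variety. So we work in the larger group, and write $w$ for $\hat w$; in type A we take $G=GL(V)$. Let $\widetilde\Omega\subseteq G$ be the preimage of $\Omega_w$. It is locally a product of $\Omega_w$ with $B$, so it suffices to compare the local rings of $\widetilde\Omega$ at representatives of $v$ and $\hat v$.

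Let $Gr$ be the Grassmannian of half-dimensional subspaces of $V\oplus V$. In types C and D we take only the subspaces which are isotropic for the difference of the two symplectic or quadratic forms. Sending $g$ to its graph $\Gamma_g=\{(x,gx)\}$ is an open embedding $G\hookrightarrow Gr$. For a box $\esse=(q,p)$, put
\[
L_\esse=\mathrm{span}\{\e_1,\ldots,\e_p\}\oplus F^q .
\]
Then $\dim(\Gamma_g\cap L_\esse)=k_u(\esse)$ for $g\in B_-uB$. So the closure $Z$ of $\widetilde\Omega$ in $Gr$ is an irreducible component of
\[
\{\Gamma\,|\,\dim(\Gamma\cap L_\esse)\geq k_w(\esse)\text{ for all }\esse\in\BB\}.
\]
In particular, $Z$ is preserved by any connected group acting linearly on $V\oplus V$ which preserves $Gr$ and the spaces $L_\esse$ for $\esse\in\BB$.

If the position $(i,j)$ is SE-free, the transvections
\[
\tau_{ij}(c)\colon(\e_j,0)\mapsto(\e_j,c\,\e_i),
\]
fixing the other basis vectors, preserve each $L_\esse$: indeed $j\leq p$ implies $i>q$. Likewise, if $(i,j)$ is NW-free, the transvections $\tau'_{ij}(c)\colon(0,\e_i)\mapsto(c\,\e_j,\e_i)$ preserve each $L_\esse$. In types C and D, the mirror image of an SE-free position is NW-free, and for a suitable sign the products $\tau_{ij}(c)\tau'_{\bar\imath\bar\jmath}(\pm c)$ form a one-parameter group of isometries.

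Let $C$ consist of the columns of $S$ and the new eastern columns. Both $v$ and $\hat v$ map $C$ onto the set $C'$ consisting of the rows of $S$ and the new southern rows, and all their dots in the columns $C$ are SE-free. Let
\[
U=\mathrm{span}\{\e_j\,|\,j\in C\}\oplus\mathrm{span}\{\e_i\,|\,i\in C'\}.
\]
Represent $v$ and $\hat v$ by monomial matrices in $G$ which agree in the columns of the unsplit dots. Define $\varphi\in GL(U)$ by
\[
\varphi(x,y)=(x,\;y+(\hat v-v)x).
\]
This is a product of transvections $\tau_{ij}(c)$ at SE-free positions, and it maps $\Gamma_v\cap U$ onto $\Gamma_{\hat v}\cap U$.

In types C and D, the space $U$ is isotropic and dual to its mirror image $\bar U$. Extend $\varphi$ to an isometry, by the contragredient on $\bar U$ and the identity on the remaining basis vectors. It is then a product of the isometries above, so it preserves $Z$. For $g=v$ or $\hat v$, the space $\Gamma_g\cap\bar U$ is the annihilator of $\Gamma_g\cap U$. Hence $\varphi(\Gamma_v)=\Gamma_{\hat v}$.

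In type A, extend $\varphi$ by the identity, which splits the dots of $S$. Then repeat the construction for $S'$, with the two summands exchanged and $\tau'$ in place of $\tau$. In every case, we obtain an automorphism of $Z$ taking $\Gamma_v$ to $\Gamma_{\hat v}$.
\end{proof}

Together with Lemma~\ref{l.split} and part (2), this proves Theorem~\ref{MainTh}(3) in types A, C, and D, for any set $\BB$ defining $w$.

\subsection{Type B}\label{ss.B}
Here $N=2n+1$, and $v$ has the central dot $o=(n+1,n+1)$. Suppose $(w,v)$ has no pinwheel.

If $o$ is flanked, then by symmetry there are no dots to its northeast or southwest. So $v$ and $w$ lie in the parabolic subgroup $S_n$. The dots and essential boxes of this type A pair are among the original ones, so it has no pinwheel, and we are done.

Otherwise, every essential box is southwest or northeast of $o$. By symmetry, the conditions at the southwest boxes suffice to define $\Omega_w$. These boxes $(q,p)$ have $p\leq n<q$, so both $E_p$ and $F^q$ are isotropic.

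Let $V^+$ be obtained from $V$ by replacing $\e_{n+1}$ with a hyperbolic pair $\pmb f,\pmb f'$, and embed $V$ by $\e_{n+1}=\pmb f+\pmb f'$. In the type $D_{n+1}$ flag variety of $V^+$, let $\mathcal{U}$ be the open set where $E_1^+\not\subset V$. Define $\pi\colon\mathcal{U}\to G/B$ by $E_i=E^+_{i+1}\cap V$ for $1\leq i\leq n$. The space $E_n$ lies in a unique maximal isotropic subspace $E_{n+1}^+$ of the prescribed family, and the fiber of $\pi$ is the set of lines in $E^+_{n+1}$ outside $E_n$. So $\pi$ is a locally trivial bundle of affine spaces.

For $p\leq n<q$ we have $E^+_{p+1}\cap F^q=E_p\cap F^q$. Let $\BB^+$ consist of the boxes $(q+1,p+1)$, for $(q,p)$ a southwest essential box, and their mirror images. Then the closure of $\pi^{-1}\Omega_w$ is a component of a locus given by rank conditions at $\BB^+$. It is therefore a Schubert variety $\Omega_{w^+}$, and $\BB^+$ defines $w^+$. Taking $E_1^+$ to be spanned by $\pmb f$ or $\pmb f'$, as the family requires, gives a fixed point $p_{v^+}$ over $p_v$. So $(\Omega_w,p_v)$ is equivalent to $(\Omega_{w^+},p_{v^+})$.

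Explicitly, $v^+$ is obtained by replacing $o$ with two dots in the middle rows, one in the first column and one in the last, and $w^+$ is the smallest element below $v^+$ satisfying the rank conditions at $\BB^+$. The other dots keep their positions relative to each other and to the boxes.

The two new dots cannot be centers of pinwheels. A flanked dot $d$ of $v$ is southwest or northeast of $o$, since no box is northwest or southeast of $o$. So if a new dot is southwest (or northeast) of $d$, the same is true of $o$. Hence $v^+$ has no pinwheel with respect to $\BB^+$. We take $(\hat w,\hat v)$ to be a complete splitting of $(w^+,v^+)$, and the type D case finishes the proof of Theorem~\ref{MainTh}(3).

\section{Pinwheels in type A}\label{s.typeA}

For $\esse=(q,p)\in\Ess(w)$, let $u_\esse$ be the smallest permutation $u$ with $k_u(\esse)\geq k_w(\esse)$. Then $w$ is the least upper bound of the $u_\esse$. We will apply Corollary~\ref{c.join}.

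Take $Q$ to be the column word of $v$. The product of the factors of $g(x)$ from its first block sends $\e_1$ to $\e_{v(1)}$ plus a general combination of the earlier basis vectors. It sends $\e_2,\ldots,\e_N$, in order and up to sign, to the basis vectors other than $\e_{v(1)}$. By induction, $g(x)$ is the usual echelon matrix for $X_v^\circ$, up to signs. It has $\pm1$ at the dots, a variable $\pm x_{dd'}$ in the row of $d$ and the column of $d'$ whenever the dot $d$ is northeast of the dot $d'$, and zeros elsewhere. The lex order lists the variables by columns from left to right, reading each column from the bottom up.

Fix $\esse$, and put $r=k_v(\esse)-k_w(\esse)$. In the northwest $q\times p$ submatrix of $g(x)$, eliminate the pivots at the dots northwest of $\esse$. What remains is a matrix $M$ with a row for each dot $i$ northeast of $\esse$, a column for each dot $j$ southwest of $\esse$, and entries
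\begin{equation}\label{e.schur}
M_{ij}=\pm x_{ij}+\sum\pm\, x_{id_1}x_{d_1d_2}\cdots x_{d_kj}.
\end{equation}
The sum is over chains $i,d_1,\ldots,d_k,j$ running from northeast to southwest, with $k\geq1$ and all $d_1,\ldots,d_k$ northwest of $\esse$. The condition defining $\Omega_{u_\esse}$ is $\mathrm{rank}\,M\leq r$.

The substitution $x_{ij}\mapsto M_{ij}$, fixing the other variables, is a $T$-equivariant automorphism of $\KK[x]$. So $I_{u_\esse}$ is generated by the minors of $M$ of size $r+1$, and the singularity is that of a generic determinantal variety. Its multiplicity is given by the classical degree formula, and Corollary~\ref{c.join} yields a test which applies to any reduced word.

\begin{corollary}\label{c.test}
A reduced word $Q$ for $v$ is exact for $w$ provided that, for every $\esse=(q,p)\in\Ess(w)$,
\[
\#\EYD_Q(u_\esse)=\prod_{i=1}^{k}\prod_{j=1}^{q-p+k}\frac{r+i+j-1}{i+j-1},\qquad\text{where }k=k_w(\esse),\ r=k_v(\esse)-k .
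\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{MainTh}(4)]
The equivalence is Proposition~\ref{p.split}. We first check that in $\hat v$, no dot $d$ northwest of an essential box $\esse$ satisfies \eqref{e.heavy}. A north dot has $a=0$, and a west dot has $b=0$. An unsplit dot $d$ has an essential box to its northwest, so a dot $d'\in S'$ is southeast of neither $d$ nor $\esse$. Hence the north dot of $d'$ is northeast of both $d$ and $\esse$ exactly when $d'$ is, and $a$ is unchanged by the splitting. In the same way, $b$ and $k_v(\esse)$ are unchanged, as is $k_w(\esse)$. So \eqref{e.heavy} would give a heavy pinwheel of $(w,v)$.

We now drop the hats, and show that the column word is exact for each $u_\esse$. Consider a minor of $M$ with rows $i_1,\ldots,i_{r+1}$ from top to bottom, and columns $j_1,\ldots,j_{r+1}$ from left to right. Suppose a dot $d$ northwest of $\esse$ were south of $i_k$ and east of $j_{r+2-k}$. Then $a\geq k$ and $b\geq r+2-k$, so \eqref{e.heavy} would hold. So there is no such dot, for any $k$.

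By \eqref{e.schur}, the variables of this minor lie in or to the right of the column of $j_1$. Those in that column have the form $x_{i_kj_1}$, or $x_{dj_1}$ with $d$ northwest of $\esse$ and east of $j_1$. We have just seen that such a dot $d$ is north of $i_{r+1}$. So $x_{i_{r+1}j_1}$ is the largest variable, and it occurs only in the corner entry. Expanding along this entry and repeating the argument, we find that the lex-leading monomial of the minor is the antidiagonal product $x_{i_{r+1}j_1}\cdots x_{i_1j_{r+1}}$.

The antidiagonal products generate an initial ideal of the generic determinantal ideal \cite{St}. So the ideal they generate has the same Hilbert series as $I_{u_\esse}$, for the weights $\mathrm{ht}(\beta_j)$, and it must be all of $\ini(I_{u_\esse})=J_{u_\esse}$. These products have degree $r+1$, and every monomial of a minor has degree at least $r+1$. So Proposition~\ref{p.exact}(c) holds for $u_\esse$, and Corollary~\ref{c.join} completes the proof.
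\end{proof}

\begin{remark}
Corollary~\ref{c.test} reaches some heavy pinwheels as well. Let $w=1\,3\,2\,5\,4\,6$ and $v=5\,6\,1\,3\,2\,4$; the dot $(3,4)$ is the center of a heavy pinwheel. The reduced word
\[
Q=(s_4,s_3,s_2,s_1,s_3,s_5,s_4,s_3,s_2)
\]
contains each of $s_2$ and $s_4$ twice, so it passes the test, and $\mult_{p_v}\Omega_w=4$. The tangent cone is defined by two of the three maximal minors of a generic $3\times2$ matrix. It is reducible, so this type A singularity is not a cone.
\end{remark}

\end{document}
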